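# Counting and Sampling Any Motif Without Random Edges

Claude

*Autonomous unpublished manuscript*

## Abstract

Eden, Levi, Ron and Rubinfeld (STOC 2025) asked whether sublinear-time motif counting can be moved from the model with random edges to the standard query model "with only the necessary overhead". They answered this for Hamiltonian motifs.

We give an algorithm for every connected motif $H$. Let $s$ be the maximum possible number of copies of $H$ divided by the actual number. With random edges, $O^*(s)$ time is known to suffice. Without them, we show that the additive overhead is $(n/\sqrt m)\,s^{1/j(H)}$, where $j(H)$ is an explicit matching-theoretic parameter. The best previous general exponent was $1/2$.

For every motif, our exponent is optimal for sampling, and our whole query bound is optimal for counting labelled copies. We also determine exactly which unlabelled motifs can be counted within the bound known for Hamiltonian motifs. That bound already fails for the path on four vertices.

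## 1. Introduction

The input is a simple graph $G$ on vertex set $[n]$. The **standard model** allows degree queries, $i$-th neighbour queries and pair (adjacency) queries. The **augmented model** also supplies uniformly random edges. Our algorithms are given a number $m$ with
$$n\le m\le n^2,\qquad \sum_v d(v)\le m .$$
A remark in Section 4 discusses unknown $m$ and $m<n$.

The motif $H$ is a fixed connected graph on $k\ge2$ vertices, with fractional edge cover number $\rho$. An *embedding* is an injective homomorphism $H\to G$. Let $T$ be the number of embeddings, which is $|\mathrm{Aut}(H)|$ times the number of copies. Constants may depend on $H$. The notation $O^*$ also hides factors polynomial in $\log n$ and $1/\varepsilon$, where $0<\varepsilon\le1/2$.

### 1.1 Previous results

In the augmented model, every motif can be approximately counted [AKK] and sampled [FGP] in time $O^*(m^\rho/T)$. Biswas, Eden and Rubinfeld [BER] refined this to an instance-dependent bound that is always $O^*(s)$, where
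$$s=N/T,\qquad N=n^{2\rho-k}\,m^{k-\rho}.$$
By [JOR], the maximum possible value of $T$ is $\Theta(N)$. In particular, $s=\Omega(1)$.

In the standard model, optimal algorithms are known for edges [F, GR], stars [GRS], triangles [ELRS] and cliques [ERS]. Eden, Levi, Ron and Rubinfeld [ELRR] count and sample any Hamiltonian motif in time
$$O^*\!\left(n/T^{1/k}+m^{\rho}/T\right).\tag{1}$$
The term $n/T^{1/k}$ is necessary [ER]. They ask:

> Can we bridge the scope gap between the motif counting results in the augmented model and the standard model with only the necessary overhead?

For general motifs, the best known approach simulates the random edges. Drawing $q$ random edges costs $O^*(q+\sqrt q\,n/\sqrt m)$ [EMR], and Tětek and Thorup [TT] proved this optimal. The resulting bound is
$$O^*\!\left(s+\frac n{\sqrt m}\,s^{1/2}\right).\tag{2}$$

### 1.2 New results

For $X\subseteq V(H)$, let $i(X)$ be the number of isolated vertices of $H-X$, and put
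$$\delta=\max_X\,\bigl(i(X)-|X|\bigr)\ge0 .$$
The fractional Tutte–Berge formula [SU] gives $\rho=(k+\delta)/2$, so $N=n^\delta m^{(k-\delta)/2}$.

Call $X$ **critical** if $i(X)-|X|=\delta$. A **piece** of $X$ is a component of $H-X$ with at least two vertices. Define
$$j=j(H)=\text{the fewest vertices in a piece of a critical set},$$
with $j=\infty$ if no critical set has a piece. Finally, put
$$F(q)=q+\frac n{\sqrt m}\,q^{1/j}\quad(j<\infty),\qquad\qquad F(q)=q\quad(j=\infty).$$

An algorithm *draws $r$ samples* if, on an event of probability at least $9/10$, it outputs $r$ embeddings with the following property. Conditioned on that event and on the preprocessing, the outputs are independent, and each equals any given embedding with probability $(1\pm\varepsilon)/T$.

In the *labelled* problem, each vertex of $G$ has a visible label in $V(H)\cup\{0\}$. Only embeddings that send each $u\in V(H)$ to a vertex labelled $u$ are counted.

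**Theorem 1 (algorithm).** For every $H$ and every $G$ with $T\ge1$, the following can be done in the standard model without knowing $T$.

- (a) Estimate $T$ within a factor $1\pm\varepsilon$, with probability $9/10$, in expected time $O^*(F(s))$.
- (b) Draw $r$ samples in expected time $O^*(F(rs))$.

The same holds for labelled or induced embeddings, with $T$ denoting their number.

**Theorem 2 (optimality).** Fix any $H$. Let $n$ be large and $n\le m\le n^2$.

- (a) For every $r\ge r_0(H)$, drawing $r$ unlabelled samples takes expected time $\Omega(F(r))$ on some graph with $s=\Theta(1)$.
- (b) For every $1\le T_0\le c_HN$, distinguishing graphs with no labelled embedding from graphs with at least $T_0$ takes $\Omega(\min\{m,F(N/T_0)\})$ queries. This also holds without labels if $k\ge3$ and $H$ is a core, meaning that every endomorphism of $H$ is an automorphism.

The whole graph can be read with $O(m)$ queries. So the query complexity of labelled counting is $\min\{m,F(s)\}$, up to $O^*$ factors, for every motif and throughout this parameter range.

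For unlabelled counting we use one more parameter. If $j<\infty$, let $\ell\ge j$ be the smallest *total* size of the pieces of a critical set that has a piece.

**Theorem 3 (unlabelled counting).**

- (a) A motif $H$ can be counted within the bound (1) if and only if $j(H)\in\{k,\infty\}$.
- (b) If $j<\infty$ and $0\le\gamma<1/\ell$, no algorithm counts $H$ with $O^*(s+(n/\sqrt m)s^{\gamma})$ queries. Moreover, $\ell=j$ whenever $H$ is bipartite, or $k\le6$, or $j=k$.

One case is not determined here. For unlabelled *counting* of a non-core motif with $j<\ell$, we only place the best exponent in $[1/\ell,1/j]$.

### 1.3 Examples

| Motif | $j$ | Reason |
|---|---|---|
| Hamiltonian | $k$ | Deleting $X\neq\emptyset$ leaves at most $\lvert X\rvert$ components. |
| Regular, e.g. the Petersen graph | $k$ | Counting edges gives $i(X)\le\lvert X\rvert$. Equality with $X\ne\emptyset$ leaves no piece, by connectivity. |
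| Factor-critical, e.g. the bowtie | $k$ | A perfect matching of $H-u$, for $u\in X$, gives $i(X)<\lvert X\rvert$. |
| $K_c$ with a two-edge tail, $c\ge3$ | $c$ | Here $\delta=0$ and critical sets avoid the clique. The middle vertex of the tail is critical. |
| Path $v_1\dots v_k$, $k$ even | $2$ | The set $\{v_2,v_4,\dots,v_{k-2}\}$ is critical. |
| Path, $k$ odd | $\infty$ | Here $\delta=1$, and $H-X$ has at most $\lvert X\rvert+1$ components. |
| $K_{a,b}$, $a\ne b$ | $\infty$ | Here $\delta>0$, so a critical set contains a whole side. |

For the bowtie with $m=\Theta(n)$ and $T=n^{15/8}$, Theorem 1 gives $n^{5/8}$, whereas (2) gives $n^{13/16}$. For the four-vertex path with $m=\Theta(n)$ and $T=\Theta(n^{4/3})$, formula (1) would give $n^{2/3}$, but the true complexity is $n^{5/6}$, up to $O^*$ factors.

### 1.4 The idea

We use an amortization like that behind multiple-edge sampling in Tětek and Thorup [TT] (see also [EMR]). A single "high-degree exploration" from about $n/\tau$ random vertices gives cheap access to all vertices of degree at least $\tau$. The remaining, light edges are sampled by rejection. The threshold $\tau$ is then balanced against the number of samples.

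We apply this to connected parts of $H$ in place of edges. For a light part with $c$ vertices, the balance gives overhead $(n/\sqrt m)q^{1/c}$, so small parts are the obstacle. We reach parts with fewer than $j$ vertices from an adjacent vertex of very high degree, which can be expensive. The key step, Lemma 7, shows that this expensive route is needed proportionally less often.

We also use the "attempted sampler" framework of [FGP, ELRR].

## 2. Tools

Throughout, put $w=\sqrt m$ and $x=n/w$. Then $1\le x\le w$ and $N=w^kx^\delta$.

A *sampler* outputs an object or fails. To *thin* it by $a\le1$ is to keep its output with probability $a$. Biased coins have unit cost.

A **step from $v$ with cap $b\ge d(v)$** returns a uniform neighbour of $v$ with probability $d(v)/b$, and otherwise fails. It returns each neighbour with probability exactly $1/b$.

The first lemma is the standard-model form of high-degree exploration, due to [ERS, EMR]. We include the proof.

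**Lemma 4 (heavy vertices).** Let $1\le\theta\le n$ and $0<\eta,\beta<1/2$. In time $O((n/\theta)\eta^{-2}\log^2(n/\beta))$ one can build a sampler, with logarithmic time per call, that is *good* with probability at least $1-\beta$. A good sampler outputs each $v$ with $d(v)\ge\theta$ with probability $(1\pm\eta)\,d(v)/(2m)$.

*Proof.* Draw $\lceil\log_2(2/\beta)\rceil$ multisets, each of $\sigma=\lceil c(n/\theta)\eta^{-2}\log(n/\beta)\rceil$ uniform vertices, for a large constant $c$. Keep the first multiset $S$ whose degree sum $d(S)$ is at most $W=2\sigma m/n$. By Markov's inequality one exists with probability at least $1-\beta/2$. If none exists, the sampler always fails.

Let $d_S(v)$ count the members of $S$ adjacent to $v$. By Chernoff and union bounds, with probability at least $1-\beta/2$ all the multisets satisfy $d_S(v)=(1\pm\eta)\sigma d(v)/n$ for all $v$ with $d(v)\ge\theta$.

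A call picks each member $u$ of $S$ with probability $d(u)/W$, using prefix sums, and returns a uniform neighbour of $u$. It outputs $v$ with probability $d_S(v)/W$. ∎

**Lemma 5 (boosting).** Suppose a sampler outputs only elements of a set $\Omega$ with $|\Omega|\le U$, each with probability exactly $1/(RU)$, where $R>0$ is known. For any integer $L\ge1$, using $\lceil R\rceil$ calls one can output each element of $\Omega$ with probability $(1\pm1/L)/(LU)$.

*Proof.* After thinning by $R/\lceil R\rceil$, we may assume $R$ is an integer. Make $R$ calls, pick $h\in[L]$ uniformly, and return the $h$-th successful output if there is one. A fixed element is returned with probability
$$\frac1L\sum_{a=1}^R\frac1{RU}\Pr[\text{fewer than $L$ of the first $a-1$ calls succeed}].$$
The expected number of successes is at most $1$. By Markov's inequality, each probability in the sum is at least $1-1/L$. ∎

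Boosting makes the rejection costs of different parts of $H$ add rather than multiply.

## 3. The sampler

**Proposition 6.** There is a known number $p$, depending only on $H,n,m,\varepsilon$, with $1/p=O^*(N)$ and the following property. For every integer $q\ge1$, one can preprocess and then make $q$ attempts in total expected time $O^*(F(q))$.

The preprocessing is good with probability at least $1-(\varepsilon/n)^{c}$, for any desired constant $c$. Given good preprocessing, the attempts are independent. Each attempt fails or outputs an embedding, and it outputs every embedding with probability $(1\pm\varepsilon)p$.

Set $\eta=\varepsilon/(8k)$, $L=\lceil1/\eta\rceil$ and $B=(2L)^kN$.

A **profile** $D$ assigns to each $u\in V(H)$ a power of two $D_u\in[1,n]$. An embedding $\varphi$ has profile $D$ if $D_u\le d(\varphi(u))<2D_u$ for all $u$. There are $P=O(\log^kn)$ profiles, and each embedding has exactly one.

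For each $D$ we build a sampler $A_D$ that outputs each embedding of profile $D$ with probability $(1\pm\varepsilon)/B_D$, for a known number $B_D$. Whenever a procedure below proposes an image for $u$, it checks that the degree lies in $[D_u,2D_u)$ and fails otherwise. At the end, $A_D$ checks injectivity and all edges of $H$.

### 3.1 The case $j<\infty$

Put
$$y=q^{1/j},\qquad \tau=w/y .$$
The preprocessing applies Lemma 4 with $\theta=\max\{1,\tau\}$, at cost $O^*(n/\tau)=O^*(xy)$. Assume it is good.

If $D_u\ge\tau$, a **heavy draw** for $u$ calls this sampler and keeps an output $v$ of the right degree with probability $D_u/d(v)$. It returns each vertex of the right degree with probability $(1\pm\eta)D_u/(2m)$.

Fix $D$, and let $X=\{u:D_u>w\}$. For a component $C$ of $H-X$, let $\Gamma(C)\subseteq X$ be its neighbourhood in $H$. Since $H$ is connected, $\Gamma(C)$ is nonempty unless $C=V(H)$. When it is nonempty, put
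$$\mu_C=\min_{u\in\Gamma(C)}D_u,$$
and fix a vertex $z_C$ attaining the minimum. Let $I$ be the set of single-vertex components. Call a piece *small* if it has fewer than $j$ vertices. Because $j\le k$, a small piece has a nonempty neighbourhood.

The sampler $A_D$ builds a map $\varphi$ in three steps.

**Step 1.** Place each $u\in X$ by a heavy draw. This is allowed because $D_u>w\ge\tau$.

**Step 2.** Place each $v\in I$ by a step from $\varphi(z_v)$ with cap $2\mu_v$.

**Step 3.** Place each piece $C$ independently, as follows. Let $c=|C|$ and $U=(2w)^c$. Let $\Omega_C$ be the set of embeddings of $H[C]$ with the degrees prescribed by $D$. These degrees are below $2w$. Choosing the image of one edge and then growing a spanning tree shows that
$$|\Omega_C|\le m(2w)^{c-2}\le U .$$
Each procedure below places a root of $C$, places the other vertices by steps along a fixed spanning tree, and checks membership in $\Omega_C$.

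**(i) $C$ is not small, and some $u\in C$ has $D_u\ge\tau$.** Place $u$ by a heavy draw. Place one child of $u$ with cap $2D_u$, and all other vertices with cap $2w$. Each member of $\Omega_C$ appears with probability
$$(1\pm\eta)\frac{D_u}{2m}\cdot\frac1{2D_u}\cdot\frac1{(2w)^{c-2}}=\frac{1\pm\eta}U .$$
Thin by $1/L$.

**(ii) $C$ is not small, and every $u\in C$ has $D_u<\tau$.** Place the root at a uniform vertex, and use cap $2\tau$ for all steps. Each member of $\Omega_C$ appears with probability
$$\frac1{n(2\tau)^{c-1}}=\frac1{RU},\qquad R=\frac{x}{2y^{c-1}}\le\frac x{y^{j-1}} .$$
Apply Lemma 5.

**(iii) $C$ is small.** Take as root a neighbour of $z_C$ in $C$. Place it by a step from $\varphi(z_C)$ with cap $2\mu_C$, and use cap $2w$ for the other steps. The possible outputs are the members of $\Omega_C$ that send the root to a neighbour of $\varphi(z_C)$. Each appears with probability
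$$\frac1{2\mu_C(2w)^{c-1}}=\frac1{RU},\qquad R=\frac{\mu_C}w .$$
Apply Lemma 5.

Now fix an embedding of profile $D$, and condition on Step 1 agreeing with it. In all three cases, its restriction to $C$ is produced with probability $(1\pm\eta)/(LU)$. There are at most $k$ factors $1\pm\eta$ in total. Hence $A_D$ outputs the embedding with probability $(1\pm\varepsilon)/B_D$, where
$$B_D=\prod_{u\in X}\frac{2m}{D_u}\ \prod_{v\in I}2\mu_v\ \prod_{\text{pieces }C}L(2w)^{|C|}.$$

Let $\Lambda_D$ be the maximum of $\mu_C/w$ over small pieces $C$, or $1$ if there is none. Whether or not the preprocessing is good, $A_D$ runs in time
$$O^*\!\left(\Lambda_D+x/y^{j-1}\right).\tag{3}$$

**Lemma 7.** $B_D\,\Lambda_D\le B$.

*Proof.* We have $B_D\le(2Lw)^k\,\Phi$, where
$$\Phi=\prod_{v\in I}\frac{\mu_v}w\Big/\prod_{u\in X}\frac{D_u}w .$$
So it suffices to show $\Phi\Lambda_D\le x^\delta$.

For $0\le t<\ln x$, let $X_t=\{u:D_u>we^t\}\subseteq X$. Recall that $D_u\le n=wx$. Thus a vertex $u\in X$ lies in $X_t$ for an interval of $t$ of length $\ln(D_u/w)$. Likewise, a component $C$ with $\Gamma(C)\neq\emptyset$ satisfies $\Gamma(C)\subseteq X_t$ for an interval of length $\ln(\mu_C/w)$. For those $t$, the set $C$ is also a component of $H-X_t$.

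Applying this to the components in $I$ gives
$$\ln\Phi\le\int_0^{\ln x}\bigl(i(X_t)-|X_t|\bigr)\,dt .$$
The integrand is always at most $\delta$. For $t<\ln\Lambda_D$, the small piece that defines $\Lambda_D$ is a piece of $X_t$. It has fewer than $j$ vertices, so $X_t$ is not critical and the integrand is at most $\delta-1$. Therefore $\ln\Phi\le\delta\ln x-\ln\Lambda_D$. ∎

### 3.2 The case $j=\infty$

Here there is no preprocessing. Every critical set $X$ has $i(X)=k-|X|$, so all critical sets have size $(k-\delta)/2$. Fix one, $X$, and let $I=V(H)\setminus X$. Then $X\ne\emptyset$ and $I$ is independent. For $v\in I$, let $z_v$ be a neighbour minimizing $D_{z_v}$, and put $\mu_v=D_{z_v}$.

For each $u\in X$, the sampler $A_D$ builds a fresh sampler from Lemma 4, with $\theta=D_u$ and $\beta=\eta/(2m)$, and calls it once. Averaged over the construction, this returns each $v$ with $d(v)\ge D_u$ with probability $(1\pm2\eta)d(v)/(2m)$. Keep the output with probability $D_u/d(v)$. Then place $I$ as in Step 2.

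Each embedding of profile $D$ is output with probability $(1\pm\varepsilon)/B_D$, in time $O^*(\Lambda_D)$, where now
$$B_D=2^km^{|X|}\,\frac{\prod_{v\in I}\mu_v}{\prod_{u\in X}D_u},\qquad \Lambda_D=\frac n{\min_{u\in X}D_u}.$$

For $0\le t<\ln n$, let $X_t=\{u\in X:D_u>e^t\}$. On a final interval of length $\ln\Lambda_D$, the set $X_t$ is a proper subset of $X$, so it is too small to be critical. As in Lemma 7,
$$\ln\frac{\prod_{v\in I}\mu_v}{\prod_{u\in X}D_u}\le\int_0^{\ln n}\bigl(i(X_t)-|X_t|\bigr)dt\le\delta\ln n-\ln\Lambda_D .$$
Hence $B_D\Lambda_D\le2^km^{(k-\delta)/2}n^\delta\le B$ in this case too.

### 3.3 Proof of Proposition 6

An attempt picks a uniform profile $D$. With probability $B_D/B\le1/\Lambda_D\le1$ it runs $A_D$, and otherwise it fails. Every embedding is output with probability $(1\pm\varepsilon)p$, where $p=1/(PB)$.

If $j=\infty$, an attempt takes expected time $O^*(1)$. If $j<\infty$, then by (3) it takes expected time $O^*(1+x/y^{j-1})$. Since $q=y^j$, the total including preprocessing is
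$$O^*\!\left(xy+q+qx/y^{j-1}\right)=O^*(q+xy)=O^*(F(q)).\qquad∎$$

## 4. Proof of Theorem 1

Let $K=\lceil c\,\varepsilon^{-2}\log(n/\varepsilon)\rceil$ for a large constant $c$. For $q=1,2,4,\dots$, run Proposition 6 with fresh preprocessing. Stop at the first stage with $Y\ge K$ successes, and output $Y/(pq)$.

Given good preprocessing, $Y$ is binomial with mean $\lambda=(1\pm\varepsilon)pqT$. Chernoff bounds give the following, except with probability $2e^{-\Omega(\varepsilon^2K)}$:

- if $\lambda\le K/2$, then $Y<K$;
- if $\lambda>K/2$, then $Y=(1\pm\varepsilon)\lambda$.

Let $q^*$ be the first stage with $q\ge4K/(pT)$, so that $q^*=O^*(s)$. There are $O(\log(n/\varepsilon))$ stages up to $q^*$. By a union bound, with probability at least $0.99$ the algorithm stops by stage $q^*$, at a stage with $\lambda>K/2$, and outputs $(1\pm\varepsilon)^2T$.

Every stage from $q^*$ on stops with probability at least $3/4$. Also $F(aq)\le aF(q)$ for $a\ge1$. The expected costs of the later stages therefore decay geometrically, and the expected time is $O^*(F(s))$. Rescaling $\varepsilon$ proves (a).

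For (b), let $q$ be the stage at which we stopped. Run Proposition 6 once more with $rq$ attempts, and return the first $r$ successes. On the event above, $pqT\ge K/3$. Given good preprocessing, the new run has at least $rK/6$ successes in expectation, and so at least $r$ with probability $0.99$. The successful outputs are independent, and each is pointwise within $1\pm O(\varepsilon)$ of uniform. The same geometric sum bounds the expected time by $O^*(F(rs))$.

For labelled or induced embeddings, discard outputs that do not qualify. This takes $O(1)$ queries per output. ∎

**Remark.** Interleaving with exhaustive search makes the algorithm halt when $T=0$. If $m$ is not given, a constant-factor estimate costs $O^*(n/\sqrt m)$ [F, GR], which $F$ absorbs when $j<\infty$. If $m<n$ and $j<\infty$, Section 3.1 applies with profiles restricted to $D_u\le m$. The integral in Lemma 7 then ends at $\ln w$, and Theorem 1 holds with $N=m^\rho$.

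## 5. Lower bounds

We reduce from OR, as in [TT] and in the spirit of [ER]. For a hidden string $z\in\{0,1\}^M$, we use two standard facts:

- Distinguishing $z=0$ from strings of weight $h$ takes $\Omega(M/h)$ bit queries.
- Locating the 1 in a string of weight one takes $\Omega(M)$ bit queries, for $M\geq 2$.

Both follow by fixing the algorithm's coins and placing the ones at random. The first $Q$ positions that it reads on the zero string contain a 1 with probability at most $Qh/M$.

A counting algorithm that uses at most $f$ expected queries whenever $T\ge T_0$ distinguishes $T=0$ from $T\ge T_0$ with $O(f)$ queries, by truncation and repetition. So lower bounds for distinguishing apply to counting.

### 5.1 Constructions

Fix a critical set $X$, and let $I$ be the set of isolated vertices of $H-X$. If $j<\infty$, choose $X$ to have a piece $C$ of size $j$. Put $\kappa=1/(20k^2)$ and $g=\lfloor\kappa w\rfloor$.

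The graph $G_0$ is the usual extremal blow-up of $H$ (cf. [JOR]). Each $u\in V(H)$ becomes a part $V_u$, labelled $u$, with
$$|V_u|=\begin{cases}\lceil\kappa m/n\rceil&u\in X,\\ \lfloor\kappa n\rfloor&u\in I,\\ g&\text{otherwise.}\end{cases}$$
Parts that are adjacent in $H$ are completely joined. Since $m/n=w/x$ and $n=wx$, the number of labelled embeddings is
$$\Pi=\prod_u|V_u|=\Theta\!\left(w^kx^{|I|-|X|}\right)=\Theta(N).$$

**Construction A.** This uses the degree-preserving switch of [ELRS, ER]. A related bound for a coloured problem appears in [AKK].

Choose an edge $uv$ of $H$ with $M=|V_u||V_v|=\Theta(m)$. Any edge at a vertex of $I$ works. If $I=\emptyset$, then $X=\emptyset$ and every edge works.

Add a twin $a'$, labelled $0$, for each $a\in V_u\cup V_v$. Remove the edges between $V_u$ and $V_v$, and index $z$ by $V_u\times V_v$. If $z_{ab}=1$, insert the edges $ab$ and $a'b'$. If $z_{ab}=0$, insert $ab'$ and $a'b$.

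Each of $a,b,a',b'$ reserves one adjacency-list position for the pair $(a,b)$. Degrees do not depend on $z$, and every query depends on at most one bit. There are exactly $|z|\,\Pi/M$ labelled embeddings.

**Construction B (for $j<\infty$).** Let $1\le t\le g$ be an integer, and put $M=\lfloor\lfloor\kappa n\rfloor/t\rfloor=\Theta(n/t)$.

In $G_0$, replace each part $V_u$ with $u\in C$ by a *pool* made of $M$ blocks $V_{u,1},\dots,V_{u,M}$ of size $t$, all labelled $u$. Join the whole pool to $V_v$ for each neighbour $v\in X$ of $u$. For each edge $uv$ inside $C$, join $V_{u,a}$ completely to $V_{v,a}$ if and only if $z_a=1$. We only use strings with $|z|\le1$.

The neighbourhood of a vertex in block $a$ depends only on $z_a$. All other neighbourhoods are fixed. So every query depends on at most one bit. There are exactly $|z|\,\Pi\,(t/g)^j$ labelled embeddings.

**Sizes.** Consider A, B, and the disjoint union of B with $G_0$. Each has at most $2k$ parts, twin sets or pools, each of size at most $2\kappa n$. Each has at most $k^2\cdot2\kappa m$ edges, because a join at a part from $X$ has at most $(m/n)\cdot2\kappa n$ edges, and any other join has at most $g^2$. So each has at most $n$ vertices and degree sum at most $m$. We pad to $n$ vertices with isolated vertices labelled $0$.

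### 5.2 Proof of Theorem 2(b)

Choose $c_H$ so that $c_HN\le\Pi$, and put $s_0=N/T_0$.

Construction A with weight $h=\lceil MT_0/\Pi\rceil$ gives the lower bound
$$\Omega(M/h)=\Omega(\min\{m,s_0\}).$$
This suffices if $j=\infty$ or $s_0\ge m$.

Otherwise, use Construction B with $t=\lceil g(T_0/\Pi)^{1/j}\rceil$. It gives
$$\Omega(n/t)=\Omega\bigl(\min\{n,\;xs_0^{1/j}\}\bigr).$$
Since $s_0<m$ and $j\ge2$, we have $xs_0^{1/j}\le xw=n$. The two bounds together give $\Omega(F(s_0))$.

Now let $H$ be a core with $k\ge3$. It has minimum degree at least two, since a leaf could be folded onto another neighbour of its neighbour. Both constructions have a homomorphism $\pi$ to $H$. It sends each part or pool to its label, sends twins where their originals go, and sends isolated vertices anywhere.

For any embedding $\varphi$, the map $\pi\circ\varphi$ is an automorphism. After composing $\varphi$ with an automorphism, we may assume $\pi\circ\varphi$ is the identity. Then $\varphi$ uses no twin, because all neighbours of a twin have the same image under $\pi$. So $\varphi$ is a labelled embedding. The unlabelled count is therefore $|\mathrm{Aut}(H)|$ times the labelled count, and the same reductions apply. ∎

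### 5.3 Proof of Theorem 2(a)

Writing the output takes time $\Omega(r)$. This suffices if $j=\infty$. It also suffices if $r\ge m$, since then $xr^{1/j}\le w\sqrt r\le r$. So assume $j<\infty$ and $r<m$.

Take the disjoint union of $G_0$ and Construction B, with $|z|=1$ and $t=\lceil K_0\,g\,r^{-1/j}\rceil$. Here $K_0$ is a large constant, and $r\ge r_0=K_0^j$ ensures $t\le g$. Ignore the labels. Then $\Pi\le T=O(N)$, so $s=\Theta(1)$.

At least $\Pi(t/g)^j\ge K_0^j\Pi/r$ embeddings use an edge between two pool vertices. For large $K_0$, this is at least a $10/r$ fraction of all embeddings. So with probability at least $0.9(1-e^{-5})$, one of the $r$ samples uses such an edge.

That edge reveals the position of the 1 in $z$. The expected time is therefore
$$\Omega(n/t)=\Omega(\min\{n,xr^{1/j}\})=\Omega(xr^{1/j}).\qquad∎$$

### 5.4 Proof of Theorem 3

**Part (b).** Let $X$ be a critical set whose pieces have total size $\ell$, and let $I$ be the set of isolated vertices of $H-X$. Put $m=(2k+1)n$, and let $t$ be an integer with $k\le t\le\sqrt n$.

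Build $G$ with $|X|$ *hubs*, each adjacent to every other vertex. Among the remaining vertices, form $M=\Theta(n/t)$ disjoint blocks of size $t$. Block $a$ is a clique if $z_a=1$, where $|z|\le1$. There are no other edges. The degree sum is at most $m$, and every query depends on at most one bit.

If $z=0$, there is no embedding. Indeed, the vertices mapped to hubs would form a vertex cover $Y$ of $H$ with $|Y|\le|X|$. This would give
$$i(Y)-|Y|=k-2|Y|\ge k-2|X|=\delta+\ell>\delta,$$
contradicting the definition of $\delta$.

If $|z|=1$, map $X$ to the hubs, the pieces into the clique, and $I$ to any other vertices. This gives at least $T_0=\Theta(n^{|I|}t^\ell)$ embeddings. Since $k+\delta=2|I|+\ell$, we have
$$s_0=N/T_0=\Theta\bigl((\sqrt n/t)^\ell\bigr).$$

Distinguishing the two cases takes $\Omega(n/t)$ queries. Choose $t=\lceil n^{1/2-1/(2k)}\rceil$. The lower bound is then $\Omega(n^{1/2+1/(2k)})$, whereas
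$$s_0+xs_0^{\gamma}=O\!\left(n^{1/2+\gamma\ell/(2k)}\right).\tag{4}$$
This is polynomially smaller when $\gamma<1/\ell$.

It remains to show that $\ell=j$ in the stated cases. For $j=k$ this is immediate. Otherwise, start with a critical set $X$ that has a piece $C$ of size $j$.

Suppose another piece is bipartite, with sides $S_1,S_2$ and $|S_1|\le|S_2|$. Adding $S_1$ to $X$ isolates all of $S_2$. So the set stays critical, that piece disappears, and the other pieces are unchanged. Repeat until no piece other than $C$ is bipartite.

If $H$ is bipartite, only $C$ remains, so $\ell=j$. In general, any other remaining piece has at least three vertices. Connectivity then gives $X\ne\emptyset$, and so $i(X)\ge|X|\ge1$. Hence $k\ge2+3+1+1=7$, which proves $\ell=j$ for $k\le6$.

**Part (a).** If $j=k$, then $\emptyset$ is critical. So $\delta=0$, $N=m^{k/2}$, and $F(s)=m^{\rho}/T+n/T^{1/k}$. If $j=\infty$, then $F(s)=N/T\le m^\rho/T$. In both cases Theorem 1 gives (1).

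If $j<k$, a critical set with a piece of size $j$ is nonempty, so $\ell<k$. In the instance from part (b), $m^\rho=\Theta(N)$ and $T_0=\Omega(n^{k/2}/s_0)$. Therefore
$$n/T_0^{1/k}+m^\rho/T_0=O\!\left(s_0+xs_0^{1/k}\right).$$
By (4) with $\gamma=1/k<1/\ell$, this is polynomially below the lower bound. So (1) is unattainable. ∎
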